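\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theor}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{property}[equation]{Property}

\newcommand{\kk}{{\Bbbk}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\BB}{\mathsf{B}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\begin{abstract}
Let $G$ be a topological group whose classifying space is an oriented
Poincar\'e duality space of dimension $d$, and let $A$ be its algebra of
singular chains. For $G$ discrete or path-connected, Menichi proved that
$HH^p(A,A)\cong HH_{d-p}(A,A)$ and that Connes' operator makes $HH^*(A,A)$
a Batalin-Vilkovisky algebra. Malm removed the restriction on $G$.
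We give one short proof, valid for every $G$ and every commutative ground
ring. It needs neither the free loop space, nor an adjoint action of $A$,
nor any finiteness property.
\end{abstract}
\title[Van den Bergh duality for chains on a group]
{\bf A short proof of Van den Bergh duality for chains on a topological group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
The ground ring $\kk$ is any commutative ring.
Let $M$ be a path-connected space. As usual, $M$ is called an
{\it oriented Poincar\'e duality space of formal dimension $d$}
if it carries a class $[M]\in H_d(M;\kk)$ whose cap product
\begin{equation}\label{PD}
H^p(M;L)\longrightarrow H_{d-p}(M;L)
\end{equation}
is bijective for all $p\in\mathbb{Z}$ and all $\kk[\pi_1M]$-modules $L$.
(For simply-connected spaces, see Remark~\ref{constant}.)

When $M$ is a closed oriented manifold, the shifted homology $H_{*+d}(LM)$
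of its free loop space is a Batalin-Vilkovisky algebra~\cite{CS}.
If $M=BG$, then $H_*(LM)$ is the Hochschild homology of the algebra
$S_*(G)$ of normalized singular chains~\cite{BF,Go}.
The algebraic counterpart of the Chas-Sullivan structure is given by the
following theorem.

\begin{theor}[Menichi, Malm]\label{main}
Let $G$ be a topological group and put $A=S_*(G)$. Assume that $M=BG$ is an
oriented Poincar\'e duality space of formal dimension $d$.

a) There is a class $c\in HH_d(A,A)$ such that the cap product
$$HH^p(A,N)\longrightarrow HH_{d-p}(A,N),\qquad a\mapsto a\cdot c,$$
is bijective for every $p$ and every differential graded $A$-bimodule $N$.
For $N=A$, write $\DD$ for its inverse.

b) Let $B$ be Connes' operator. With $\Delta:=-\DD\circ B\circ\DD^{-1}$,
the Gerstenhaber algebra $HH^*(A,A)$ is a Batalin-Vilkovisky algebra.

c) The cyclic homology $HC_*(A)$ carries a Lie bracket of degree $2-d$.
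\end{theor}

For $N=A$, $\kk$ a principal ideal domain and $G$ discrete or
path-connected, this is the main theorem of Menichi~\cite{Me}, who treats the
two cases separately. For path-connected groups he takes an inverse limit
over the powers of the augmentation ideal, and he obtains $c$ and the
equality $Bc=0$ from the $S^1$-equivariant theorem of
Burghelea-Fiedorowicz and Goodwillie. For discrete groups, where there was
earlier work~\cite{Gi,La,Va}, he uses group homology and a theorem of
Karoubi.

Menichi conjectured the general case, and Malm~\cite{Ma} proved it (see
also~\cite[\S3.2]{Ab}). Malm first extends Poincar\'e duality to
differential graded modules, following Klein~\cite{Kl} and
Dwyer-Greenlees-Iyengar~\cite{DGI}. He then compares several adjoint actions
of $A$ through $A_\infty$-morphisms, because inversion in $G$ is an antipode
only up to homotopy. Later work gives $A$ a smooth Calabi-Yau structure,
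by means of derived local systems and the free loop space
(\cite{CG}, \cite[\S5.1]{BD}) or of Koszul duality for
coalgebras~\cite{HR,BCL}. These papers contain more than
Theorem~\ref{main}. In particular Malm compares b) with the Chas-Sullivan
structure, a question that we leave aside.

Our contribution is the proof. It is short for two reasons.

First, we pass to ungraded bimodules over $\kk[\pi_0G]$ {\it before}
turning bimodules into modules. One filtration does this, with no
finiteness hypothesis. From then on, conjugation takes place in a discrete
group, where it is strict.

Second, $Bc=0$ holds for degree reasons. The group $HH_{d+1}(A,A)$ need not
vanish. But $c$ comes from the tuples $(\gamma_0,\dots,\gamma_p)$ with
product $1$, and these span a complex that is stable under $B$ and has
homology $H_*(M)$. So $Bc$ comes from $H_{d+1}(M)=0$.

Besides the nerve model of $BG$, we use only the classical facts stated in
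Section 2, none of which concerns duality. The sections are arranged as
follows.

{\bf Section 2:} Notation and classical facts.

{\bf Section 3:} Duality for a chain algebra $A$ can be tested on
$H_0(A)$-bimodules.

{\bf Section 4:} For such bimodules, and $A=S_*(G)$, it is Poincar\'e
duality.

{\bf Section 5:} We construct $c$ and prove Theorem~\ref{main}.

{\bf Appendix:} Three remarks recover the variants of the theorem that
appear in~\cite{Me}.

\section{Hochschild complexes and shuffle maps}
The degree $|x|$ is always the lower degree, so $HH^p$ sits in degree $-p$.
Signs follow the Koszul rule, and $[\,,\,]$ applied to operators is the
graded commutator.

Let $A$ be a differential graded algebra and let
$T=\bigoplus_{p\geq0}(sA)^{\otimes p}$. We write $T_n$ for its part of total
degree $n$. For a word $t=[a_1|\cdots|a_p]$, put
$$\sum t'\otimes t''=\sum_{i=0}^p[a_1|\cdots|a_i]\otimes[a_{i+1}|\cdots|a_p].$$
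The two-sided bar construction is $\BB(N';A;N'')=N'\otimes T\otimes N''$,
and $\BB(A)=\BB(\kk;A;\kk)$ when $A$ is augmented.
The Hochschild complexes of a bimodule $N$ are
\begin{align*}
\CC_*(A,N)&=N\otimes_{A^e}\BB(A;A;A)=N\otimes T,\\
\CC^*(A,N)&=\Hom_{A^e}(\BB(A;A;A),N)=\Hom(T,N).
\end{align*}
Moving all suspensions to the left identifies $\CC_*(A,N)$ with the total
complex of the simplicial chain complex $p\mapsto N\otimes A^{\otimes p}$,
whose faces multiply cyclically adjacent factors. The bar construction has a
similar description. For $N=A$ this simplicial object is cyclic, and
Connes' operator $B$ is built from rotations of the factors and insertion of
the unit.

The {\it cap product} is the chain map
$\CC^*(A,N)\otimes\CC_*(A,A)\to\CC_*(A,N)$ given by
\begin{equation}\label{cap}
f\cdot(a_0\otimes t)=(-1)^{|f||a_0|}\sum a_0f(t')\otimes t''.
\end{equation}

\begin{property}\label{calculus}
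i) $HH^*(A,A)$ is a Gerstenhaber algebra. In particular its product is
graded commutative and
$$\{a,bu\}=\{a,b\}u+(-1)^{(|a|+1)|b|}\,b\{a,u\}.$$

ii) The operators $i_a(x)=a\cdot x$ on $HH_*(A,A)$ satisfy
$$i_{ab}=i_ai_b\qquad\text{and}\qquad i_{\{a,b\}}=[[i_a,B],i_b].$$
These are the calculus identities of Gelfand, Daletskii and
Tsygan~\cite{GDT}, \cite[pp.~82--83, 93]{CST}, written with the sign
conventions of~\cite[\S6]{Me}.

iii) Connes' exact sequence~\cite[Chapter 2]{Lo} contains maps
$I:HH_n(A,A)\to HC_n(A)$ and $\partial:HC_n(A)\to HH_{n+1}(A,A)$ with
$\partial I=B$ and $I\partial=0$.
\end{property}

A Gerstenhaber algebra with an operator $\Delta$ of degree $1$ is a
{\it Batalin-Vilkovisky algebra} if $\Delta^2=0$ and
\begin{equation}\label{BV}
\{a,b\}=(-1)^{|a|}\Delta(ab)-(-1)^{|a|}(\Delta a)b-a\,\Delta b.
\end{equation}

For a simplicial set $K$, let $S_*(K)$ be its normalized chain complex, with
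the Alexander-Whitney diagonal $\nabla$.

\begin{property}[Eilenberg-Zilber]\label{EZ}
i) The shuffle product $\times:S_*(K)\otimes S_*(K')\to S_*(K\times K')$ is
a natural chain homotopy equivalence. It is associative, unital and graded
commutative, and it is a morphism of coalgebras~\cite[\S17]{EM}.

ii) Let $p\mapsto K_p$ be a simplicial object in simplicial sets.
Let $e_p$ be the top simplex of the standard simplex $\Delta[p]$, and let
$\rho_p:\Delta[p]\times K_p\to\diag K$ be the map
$(\lambda,x)\mapsto\lambda^*x$. Then $x\mapsto\rho_p(e_p\times x)$ is a
quasi-isomorphism $\Tot S_*(K_\bullet)\to S_*(\diag K)$
(\cite[\S2]{DP}, \cite[\S8.5]{We}).
\end{property}

\begin{property}[{Comparison theorem, \cite[5.5.11]{We}}]\label{comparison}
Call an increasing filtration of a complex $C$ exhaustive if
$C=\bigcup_sF_s$, and complete if $C=\varprojlim C/F_s$.
A filtered map between complexes with exhaustive and complete filtrations
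is a quasi-isomorphism as soon as it is bijective on the pages $E^2$.
\end{property}

\section{Reduction to ungraded bimodules}
Let $A$ be non-negatively graded. An $H_0(A)$-bimodule $L$, placed in degree
$0$, is an $A$-bimodule through $A\to H_0(A)$. For $f\in\CC^*(A,L)$,
formula~(\ref{cap}) makes sense on $\CC_*(A,H_0(A))$, and $f\cdot c$ depends
only on the image of $c$ in that complex.

The idea of detecting duality on $H_0$ is found, under finiteness
hypotheses, in~\cite{Kl,DGI,Ma} and, for $H_0(A)=\kk$, in~\cite[\S3]{Me}.
The filtration below is an algebraic version of the Serre filtration of
$LM\to M$ used in~\cite{CJY}.

\begin{proposition}\label{reduction}
Let $A$ be non-negatively graded and $\kk$-free in each degree, and let
$c\in\CC_*(A,A)$ be a cycle of degree $d$. If
$$\CC^*(A,N)\longrightarrow\CC_*(A,N),\qquad f\mapsto f\cdot c,$$
is a quasi-isomorphism whenever $N$ is an $H_0(A)$-bimodule, then it is a
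quasi-isomorphism for every differential graded $A$-bimodule $N$.
\end{proposition}
\begin{proof}
Filter both sides by the degree in $T$:
$$F_s\CC^*(A,N)=\{f:f(T_{<d-s})=0\},\qquad
F_s\CC_*(A,N)=N\otimes T_{\leq s}.$$
The first filtration is complete, as $\Hom(T,N)=\prod_n\Hom(T_n,N)$, and
$F_d$ is the whole complex. The second is exhaustive and has $F_{-1}=0$.
So both are exhaustive and complete.

In the Hochschild differentials, the term coming from $d_N$ preserves $s$.
The terms in which a letter $a$ acts on $N$ lower $s$ by $|a|+1$. All other
terms lower $s$ by $1$. Since each $T_n$ is free, the rows of the pages
$(E^1,d^1)$ are therefore the complexes
$$\CC^*(A,H_q(N))\qquad\text{and}\qquad\CC_*(A,H_q(N)),\qquad q\in\mathbb{Z},$$
where $A$ acts on $H_q(N)$ through $H_0(A)$.

Let $a_0\otimes t$ be a term of $c$ and let $f\in F_s$. If $f(t')\neq0$, then
$$|t''|=d-|a_0|-|t'|\leq s-|a_0|.$$
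Hence the cap product preserves the filtrations, and only the terms with
$|a_0|=0$ contribute to the associated graded map. On the $q$-th row of
$E^1$ it is thus the cap product with $c$ for the bimodule $H_q(N)$.
By hypothesis it is bijective on $E^2$, and Property~\ref{comparison}
applies.
\end{proof}

\section{Comparison of the Hochschild and singular cap products}
From now on, $G$ is as in Theorem~\ref{main}. Let $\Gamma$ be the simplicial
group of singular simplices of $G$, so that $A=S_*(\Gamma)$. Let
$\pi=\pi_0G$, so that $H_0(A)=\kk[\pi]$. A simplex $a$ of $\Gamma$ lies in a
component $\bar a\in\pi$. The words $t=[a_1|\cdots|a_p]$ in non-degenerate
simplices form a basis of $T$, and we put
$$w(t)=\bar a_1\cdots\bar a_p\in\pi.$$

Let $X$ be the diagonal of the nerve $p\mapsto\Gamma^p$. This is the usual
simplicial model of $M=BG$: both $X$ and the singular set of $BG$ are
quotients of contractible simplicial sets by free actions of
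$\Gamma$~\cite[Chapter V]{GJ}. Its universal cover $\tilde X$ is the diagonal
of $p\mapsto\pi\times\Gamma^p$. Here the first face sends
$(g,\gamma_1,\dots,\gamma_p)$ to $(g\bar\gamma_1,\gamma_2,\dots,\gamma_p)$,
the inner faces multiply neighbours, the last face drops $\gamma_p$, and
$\pi$ acts on the left.

The algebraic analogue of $S_*(\tilde X)$ is $P=\BB(\kk[\pi];A;\kk)$. It has
the basis $g\,t$, where $g\in\pi$ and $t$ is a word, and we set
$$\nabla(g\,t)=\sum g\,t'\otimes gw(t')\,t''.$$
The two shuffle maps of Property~\ref{EZ} compose to a $\pi$-equivariant
chain map
\begin{gather*}
\varphi:P\longrightarrow\Tot S_*(\pi\times\Gamma^\bullet)
\longrightarrow S_*(\tilde X),\\
\varphi(g[a_1|\cdots|a_p])=(-1)^{\sum_j(p-j)|a_j|}\,
\rho_p(e_p\times g\times a_1\times\dots\times a_p).
\end{gather*}
The next lemma is an explicit equivariant form of Moore's theorem on
$\BB(S_*(G))$; compare~\cite[\S6]{FHT}.

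\begin{lem}\label{shuffle}
The map $\varphi$ is a homotopy equivalence of complexes of
$\kk[\pi]$-modules, and $\nabla\varphi=(\varphi\otimes\varphi)\nabla$.
\end{lem}
\begin{proof}
By Property~\ref{EZ}, $\varphi$ is a quasi-isomorphism. Its source and
target are non-negatively graded and $\kk[\pi]$-free, so it is a homotopy
equivalence.

Write $\nabla a_j=\sum a_j'\otimes a_j''$, and let $e_{[0,i]}$ and
$e_{[i,p]}$ be the front and back faces of $e_p$. As $\times$ is a morphism
of coalgebras, the diagonal of $e_p\times g\times a_1\times\dots\times a_p$ is
$$\sum_{i=0}^p\sum\pm(e_{[0,i]}\times g\times a'_1\times\dots\times a'_p)
\otimes(e_{[i,p]}\times g\times a''_1\times\dots\times a''_p).$$
Apply $\rho_p\otimes\rho_p$. On the front face, $\rho_p$ forgets the last
$p-i$ coordinates. On the back face, it replaces the first $i$ coordinates
by their components and multiplies these into $g$. The normalized chains of
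a discrete set vanish in positive degrees. So a term is killed unless
$a'_{i+1},\dots,a'_p$ and $a''_1,\dots,a''_i$ are vertices.
This leaves one term for each $i$, namely
$$\rho_i(e_i\times g\times a_1\times\dots\times a_i)\otimes
\rho_{p-i}(e_{p-i}\times g\bar a_1\cdots\bar a_i\times a_{i+1}
\times\dots\times a_p)$$
with the sign $(-1)^{(p-i)(|a_1|+\dots+|a_i|)}$. Multiplied by the sign in
the definition of $\varphi$, this is
$\varphi(g\,t')\otimes\varphi(gw(t')\,t'')$.
\end{proof}

For left $\pi$-modules, let $\otimes_\pi$ denote the coinvariants of the
tensor product. Since $\kk\otimes_\pi P=\BB(A)$, the lemma gives
$H_*(\BB(A))\cong H_*(M)$. Fix a cycle $z\in\BB(A)$ representing $[M]$, and
define
$$\sigma_0:\BB(A)\longrightarrow\CC_*(A,\kk[\pi]),\qquad
\sigma_0(t)=w(t)^{-1}\otimes t.$$

\begin{proposition}\label{ungraded}
The map $\sigma_0$ is a chain map. For every $\kk[\pi]$-bimodule $L$, the
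map $f\mapsto f\cdot\sigma_0(z)$ is a quasi-isomorphism
$\CC^*(A,L)\to\CC_*(A,L)$.
\end{proposition}
\begin{proof}
We use the classical change of variables between Hochschild and group
(co)homology, as~\cite[\S4]{Me} does for discrete groups.
The differential of $\BB(\kk[\pi];A;\kk[\pi])$ preserves the product
$gw(t)h$ of a basis element $g\,t\,h$. So the elements with product $1$ span
a subcomplex, and forgetting $h$ identifies this subcomplex with $P$.
The action of $\pi$ on $P$ becomes conjugation. Let $\pi$ act on $L$ by
conjugation too. The inclusion of the subcomplex then induces chain maps
\begin{align*}
\alpha&:\CC^*(A,L)\to\Hom_\pi(P,L),&\alpha(f)(1\,t)&=f(t)\,w(t)^{-1},\\
\beta&:L\otimes_\pi P\to\CC_*(A,L),&
\beta(l\otimes g\,t)&=w(t)^{-1}g^{-1}lg\otimes t.
\end{align*}
Both are bijective, since the elements $1\,t$ form a $\kk[\pi]$-basis of $P$.
Taking $L=\kk[\pi]$ and $l=1$ shows that $\sigma_0$ is a chain map.

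Let $\tilde z=1\,z\in P$ and consider the diagram
$$\xymatrix{
\CC^*(A,L)\ar[r]^-{\alpha}_-{\cong}\ar[d]_{-\cdot\sigma_0(z)}
&\Hom_\pi(P,L)\ar[d]^{\theta}
&\Hom_\pi(S_*(\tilde X),L)\ar[l]_-{\varphi^*}^-{\simeq}\ar[d]^{\theta'}\\
\CC_*(A,L)
&L\otimes_\pi P\ar[l]_-{\beta}^-{\cong}\ar[r]^-{1\otimes\varphi}_-{\simeq}
&L\otimes_\pi S_*(\tilde X)
}$$
where $\theta(u)=(u\otimes1)\nabla\tilde z$ and
$\theta'(u)=(u\otimes1)\nabla\varphi(\tilde z)$.
The left square commutes because, for every word $t$,
\begin{align*}
\beta\bigl((\alpha(f)\otimes1)\nabla(1\,t)\bigr)
&=\sum\beta\bigl(f(t')w(t')^{-1}\otimes w(t')\,t''\bigr)\\
&=\sum w(t'')^{-1}w(t')^{-1}f(t')\otimes t''=f\cdot\sigma_0(t).
\end{align*}
By Lemma~\ref{shuffle}, the right square commutes and its horizontal maps
are homotopy equivalences. Finally, $\theta'$ is the usual chain-level cap
product with $[M]$ for the local coefficients $L$. It is a quasi-isomorphism
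by~(\ref{PD}).
\end{proof}

\section{The fundamental class and the proof of the main theorem}
The map $\sigma$ in the next proof is that of~\cite[7.4.5]{Lo}, which
Menichi uses for discrete groups. We apply it to $\Gamma$ degree by degree.

\begin{lem}\label{class}
There is a class $c\in HH_d(A,A)$ with $Bc=0$ whose image in
$HH_d(A,\kk[\pi])$ is the class of $\sigma_0(z)$.
\end{lem}
\begin{proof}
Let $F$ be one of $*$, $\pi$, $\Gamma$, with $\Gamma$ acting on both sides.
Put $Z(F)=\Tot S_*(F\times\Gamma^\bullet)$, where the faces now multiply
cyclically adjacent coordinates. By Property~\ref{EZ} i), the shuffle
product is a quasi-isomorphism
$$EZ:\CC_*(A,S_*(F))\longrightarrow Z(F),$$
natural in $F$. For $F=\Gamma$ it respects rotations and insertion of the
unit, so it commutes with $B$.

The condition $\gamma_0\gamma_1\cdots\gamma_p=1$ is preserved by faces, by
rotations and by insertion of $1$. The tuples that satisfy it therefore span
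a subcomplex $Z'\subset Z(\Gamma)$ stable under $B$. Forgetting $\gamma_0$ is
an isomorphism $Z'\cong Z(*)$, with inverse
$$\sigma(\gamma_1,\dots,\gamma_p)=
((\gamma_1\cdots\gamma_p)^{-1},\gamma_1,\dots,\gamma_p).$$
Hence $H_*(Z')\cong H_*(\BB(A))\cong H_*(M)$.

Let $c$ be the class that $EZ$ sends to the class of
$\sigma EZ(z)\in Z'$. Then $EZ(Bc)$ comes from
$$H_{d+1}(Z')\cong H_{d+1}(M)\cong H^{-1}(M)=0.$$
So $Bc=0$.

Let $r:Z(\Gamma)\to Z(\pi)$ be induced by $\gamma_0\mapsto\bar\gamma_0$.
Every simplex $(\gamma_1,\dots,\gamma_p)$ occurring in
$a_1\times\dots\times a_p$ has $\bar\gamma_j=\bar a_j$ for all $j$.
Thus $r\circ\sigma\circ EZ=EZ\circ\sigma_0$. By naturality of $EZ$, the image
of $c$ is the class of $\sigma_0(z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
a) Take $c$ from Lemma~\ref{class}. Proposition~\ref{ungraded} says that a
cycle representing $c$ satisfies the hypothesis of
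Proposition~\ref{reduction}.

b) This is Ginzburg's computation~\cite[Theorem 3.4.3]{Gi}, with the signs
of~\cite{Me}. By definition $(\Delta a)\cdot c=-B(a\cdot c)$, and $B^2=0$
gives $\Delta^2=0$. Evaluate Property~\ref{calculus} ii) on $c$.
Since $Bc=0$,
\begin{align*}
\{a,b\}\cdot c
&=i_aBi_bc-(-1)^{|a|}Bi_{ab}c+(-1)^{(|a|+1)|b|+|a|}\,i_bBi_ac\\
&=\bigl(-a\,\Delta b+(-1)^{|a|}\Delta(ab)-(-1)^{|a|}(\Delta a)b\bigr)\cdot c.
\end{align*}
By a) we may cancel $c$, which gives~(\ref{BV}).

c) This is the construction of the string bracket in~\cite[\S6]{CS}.
Put $e=I\circ\DD^{-1}$ and $m=-\DD\circ\partial$. Then $me=\Delta$ and $em=0$,
so $\Delta m=0$ and $e\Delta=0$. For $x,y,v\in HC_*(A)$ write $a=mx$, $b=my$,
$u=mv$, and note that $|a|+1=|x|+2-d$. Define
$$[x,y]=(-1)^{|a|}e(ab).$$
This bracket has degree $2-d$, and commutativity of the product gives
$[x,y]=-(-1)^{(|a|+1)(|b|+1)}[y,x]$. By~(\ref{BV}), $m[x,y]=\{a,b\}$.
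Now compute $e\{a,bu\}$ first by~(\ref{BV}), then by
Property~\ref{calculus} i):
\begin{align*}
e\{a,bu\}&=-e(a\,\Delta(bu))=(-1)^{|a|+|b|+1}[x,[y,v]],\\
e\{a,bu\}&=(-1)^{|a|+|b|+1}[[x,y],v]+(-1)^{|a||b|}[y,[x,v]].
\end{align*}
Comparing the two lines gives the Jacobi identity
\[[x,[y,v]]=[[x,y],v]+(-1)^{(|a|+1)(|b|+1)}[y,[x,v]].\qedhere\]
\end{proof}

\section{Appendix}
The proof above does not use the following remarks. They show that it also
covers the hypotheses and the choice of $c$ in~\cite[\S\S7--8]{Me}.

\begin{rem}[Constant coefficients]\label{constant}
If $M$ is simply connected and $\kk$ is a principal ideal domain, it suffices
to assume~(\ref{PD}) for $L=\kk$. Indeed, a cycle representing $[M]$ lies in
a finite simplicial subset of the singular set of $M$, and all its cap
products lie in that same subset. So $H_*(M)$ is finitely generated, and
$S_*(M)$ is homotopy equivalent to a free complex of finite total rank.
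It follows that the cap product $S^*(M)\to S_*(M)$ and the natural map
$L\otimes S^*(M)\to S^*(M;L)$ are homotopy equivalences. Tensoring the first
with $L$ gives~(\ref{PD}).
\end{rem}

\begin{rem}[Monoids]
Theorem~\ref{main} holds for every topological monoid $G$ such that $\pi_0G$
is a group, with $BG=|X|$. This includes the Moore loop space $\Omega M$, for
which $|X|$ is weakly equivalent to $M$~\cite[\S15]{May}.
Indeed, inverses in $\Gamma$, as opposed to $\pi$, are then needed only in
Lemma~\ref{class}. A weak equivalence of simplicial monoids induces
isomorphisms on $H_*(\BB(A))$, $HH_*(A,A)$ and $HH_*(A,\kk[\pi])$, compatible
with $B$, with $\sigma_0$ and with $A\to\kk[\pi]$. So the conclusion of that
lemma passes along weak equivalences in both directions. Finally, a
simplicial monoid whose components form a group is joined to a simplicial
group by a zigzag of weak equivalences of simplicial monoids~\cite{DK}.
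\end{rem}

\begin{rem}[Constant loops]
For discrete $G$, our class $c$ is by construction the one in~\cite{Me}.
For any group $G$, it corresponds to the class of constant loops in
$H_d(LM)$, which is Menichi's choice in the path-connected case.

To see this, recall that the isomorphism $HH_*(A,A)\cong H_*(LM)$ is induced
by $EZ$ and by the map $|\Gamma\times\Gamma^\bullet|\to L|X|$ adjoint to the
circle action followed by the projection to $|X|$~\cite[\S7.3]{Lo}.
Its restriction along $\sigma$ is adjoint to a circle action
$S^1\times|X|\to|X|$. Realize the universal bundle by the tuples
$(x_0,\dots,x_p)\in\Gamma^{p+1}$, with faces that omit a coordinate and with
projection
$$(x_0,\dots,x_p)\mapsto(x_p^{-1}x_0,\,x_0^{-1}x_1,\dots,x_{p-1}^{-1}x_p).$$
Rotation of the $x_j$ commutes with this projection and with left
translations, so the circle action lifts to the universal bundle.
The action and the second projection $S^1\times|X|\to|X|$ therefore classify
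the same bundle. They are homotopic, and so are their adjoints.
\end{rem}

\end{document}
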